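# A short proof of the nonlinear Lax–Mizohata theorem, with smooth data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Métivier, and later Ndoumajoud and Texier, proved that a non-hyperbolic, fully nonlinear first-order system has data of any prescribed Sobolev regularity with no local solution, provided its real characteristics are semisimple of constant multiplicity. We prove this by a single energy inequality with smooth symbols. The proof gives more: one $C_c^\infty$ datum with no local $C^2$ solution. It also covers the transition from hyperbolicity to ellipticity, where it lowers the threshold $s>4+3d/2$ to $s>2+d/2$.

## 1. Introduction

Let $F(t,x,u,v)$ be a smooth map from $\mathbb R_+\times\mathbb R^d\times\mathbb R^N\times\mathbb R^{Nd}$ to $\mathbb R^N$. Consider
$$
\partial_tu+F(t,x,u,\partial_xu)=0,\qquad u|_{t=0}=u_{in},\tag{1}
$$
with principal symbol $A(t,x,u,v,\xi)=\sum_j\xi_j\,\partial_{v_j}F(t,x,u,v)$. Assume that at some point $(x^0,u^0,v^0)$:

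- **(E1)** For some $\xi^0\in\mathbb S^{d-1}$, the matrix $A(0,x^0,u^0,v^0,\xi^0)$ has a non-real eigenvalue.
- **(E2)** For every $\xi\in\mathbb S^{d-1}$, the real eigenvalues of $A(0,x^0,u^0,v^0,\xi)$ are semisimple and have constant multiplicity.

As usual, (E2) means that each such eigenvalue continues as a single semisimple eigenvalue for nearby $(t,x,u,v,\xi)$. It then stays real, because $A$ is real. This is Assumption 2.1 of [NT2], in the sense in which it is used there (§3.3 and the proof of Proposition 3.3). The non-real eigenvalues may cross and may have Jordan blocks.

For a ball $B$, a *solution on* $[0,T]\times\overline B$ will mean a $C^1$ solution of (1) with
$$
\mathcal N(u):=\sup_{0\le t\le T}\|u(t)\|_{W^{2,\infty}(B)}<\infty .
$$

**Theorem 1.** *Assume (E1) and (E2). Let $g\in C_c^\infty(\mathbb R^d;\mathbb R^N)$ satisfy $g(x^0)=u^0$ and $\partial_xg(x^0)=v^0$. There is $u_{in}\in C_c^\infty(\mathbb R^d;\mathbb R^N)$ such that (1) has no solution on $[0,T]\times\overline B$, for any $T>0$ and any ball $B$ centered at $x^0$. One can take $u_{in}$ arbitrarily close to $g$ in $C^\infty$, with the same Taylor series at $x^0$.*

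If $u\in C^0([0,T];H^s(B))$ solves (1) and $s>2+d/2$, then $u$ is a solution in our sense, by Sobolev embedding and the equation. So Theorem 1 contains the main theorem of Ndoumajoud and Texier [NT2, Theorem 1]: for all $s>2+d/2$ and $\sigma>0$, some datum in $H^\sigma(\mathbb R^d)$ has no local solution in $C^0([0,T];H^s(B))$.

### Previous work

For linear equations, the necessity of hyperbolicity is due to Lax [La] and Mizohata [Mi]. Wakabayashi [Wa] proved a nonlinear version in which the source term is also perturbed.

For the fixed equation (1), Métivier [Me, Theorem 4.2] showed under (E1) alone that some $H^\sigma$ data have no $H^s$ solution when $1+d/2<s\le\sigma<2s-1-d/2$. His proof uses Bony's paralinearization and Sablé-Tougeron's microlocal regularity theory for nonlinear boundary problems. Under (E2) he removed the upper bound on $\sigma$ [Me, Theorem 4.5].

Ndoumajoud and Texier gave detailed proofs of these two results in [NT1] and [NT2]. They also extended them to systems that lose hyperbolicity at $t=0$, a setting studied in [LMX, LNT]. Non-existence for $C^\infty$ data was known for classes of analytic complex scalar equations, by FBI transform methods [Me, §2], [LMX].

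The only approach to arbitrary $\sigma$ that I know of is that of [Me], as written out in [NT2]. One paralinearizes the equation and splits it into a forward elliptic, a backward elliptic and a hyperbolic system. One proves a gain of regularity for each, and iterates until the theorem for restricted $\sigma$ applies.

### What is new

The proof below uses no paradifferential calculus, no gain of regularity and no iteration. It does not use the theorem for restricted $\sigma$, or any other ill-posedness result.

Instead, we compare a putative solution with the formal power series solution. One integration by parts shows that the difference satisfies a linear inequality with *smooth* coefficients. An explicit indefinite energy of this difference is then almost increasing. It is bounded at a positive time, but a small oscillation in the datum makes it arbitrarily large at time zero.

To my knowledge, the conclusion for $C^\infty$ data and $W^{2,\infty}$ solutions is also new for these systems, as is Theorem 2 in Section 4.

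The ingredients are classical. Indefinite quadratic forms come from the Lyapunov–Chetaev instability method and from Mizohata's energy method. The integration by parts is that of the Gagliardo–Nirenberg inequality. The oscillating data go back to Hadamard.

## 2. Two textbook tools

Write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $S^k$ be the class of smooth matrix symbols with $|\partial_x^\alpha\partial_\xi^\beta b|\le C_{\alpha\beta}\langle\xi\rangle^{k-|\beta|}$. Put
$$
\operatorname{Op}(b)=b(x,D),\qquad b[z]=\operatorname{Re}\,(\operatorname{Op}(b)z,z)_{L^2}.
$$
The following facts hold uniformly over bounded sets of symbols. See [Hö, §18.1] and, for (P2) with matrix symbols, [LN] and [Ku, Chapter 3].

- **(P1)** Operators in $\operatorname{Op}S^0$ are bounded on $L^2$. If $b\in S^k$ and $c\in S^l$, then $\operatorname{Op}(b)^*-\operatorname{Op}(b^*)\in\operatorname{Op}S^{k-1}$ and $\operatorname{Op}(b)\operatorname{Op}(c)-\operatorname{Op}(bc)\in\operatorname{Op}S^{k+l-1}$.
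- **(P2)** (Sharp Gårding inequality.) If $b\in S^k$ is Hermitian and $b\ge0$ for $|\xi|\ge1$, then $b[z]\ge-C\|z\|_{H^{(k-1)/2}}^2$.

## 3. Proof of Theorem 1

The equation determines a formal power series in $t$ with initial value $g$. By Borel's lemma there is a smooth $U$ on $[0,1]\times\mathbb R^d$ such that, locally uniformly in $x$,
$$
U|_{t=0}=g,\qquad \partial_tU+F(t,x,U,\partial_xU)=O(t^m)\quad\text{for every }m.\tag{2}
$$

Let $B_0$ be a small ball centered at $x^0$. Fix a smooth map $\pi:\mathbb R^d\to 2B_0$ that is the identity on $B_0$ and constant outside $2B_0$. Let $a_j(t,x)$ be the value of $\partial_{v_j}F(\cdot,\cdot,U,\partial_xU)$ at $(t,\pi(x))$. The map $\pi$ only serves to make our symbols global in $x$. Set
$$
L=\partial_t+\sum_ja_j\partial_{x_j},\qquad a=\sum_j\xi_ja_j,\qquad \mathcal DH=i(a^*H-Ha).
$$
Thus $\mathcal DH$ is the derivative of the Hermitian form $H$ along the flow of $\dot y=-iay$.

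### Step 1. The multiplier

**Lemma 1.** *Let $B_0$ be small enough. For every $x_*\in B_0$ and every integer $m\ge3$ there are $\varepsilon,\delta\in(0,1]$, a vector $\mathbf e\in\mathbb R^N$, and smooth Hermitian symbols $q=q_r(t,x,\xi)$, defined for $t\ge0$ and $r>0$ with $\rho:=t+r\le\delta$, such that:*

- *(a) $q$ is bounded in $S^0$ and $\partial_tq$ is bounded in $S^1$, uniformly in $t$ and $r$;*
- *(b) $p:=\rho(\partial_tq+\mathcal Dq)-mq\ge\varepsilon I$ for $|\xi|\ge1$;*
- *(c) $\sum_\pm\mathbf e\cdot q_r(0,x_*,\pm r^{-2}\xi^0)\mathbf e\ge\varepsilon$.*

*Proof.* First let $|\xi|=1$. By (E2) and compactness of the sphere, for small $B_0$ and $t$ the real eigenvalues of $a$ are semisimple with locally constant multiplicity, and the other eigenvalues stay away from $\mathbb R$.

Let $\Pi_j$ be the spectral projectors of the real eigenvalues, and $\Pi_\pm$ those of the half-planes $\pm\operatorname{Im}\mu>0$. Cauchy's formula shows that they are smooth (the $\Pi_j$ locally). It also shows that $Y_\pm=e^{\pm i\tau a}\Pi_\pm$ and its derivatives decay exponentially as $\tau\to+\infty$. Define the smooth Hermitian matrices
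$$
H_\pm=\int_0^\infty Y_\pm^*Y_\pm\,d\tau,\qquad K=H_+,\qquad G=H_++H_-+\sum_j\Pi_j^*\Pi_j .
$$
The form $H_\pm$ lies between two positive multiples of $\Pi_\pm^*\Pi_\pm$, so $G>0$. Since $\partial_\tau(Y_\pm^*Y_\pm)=\mp\mathcal D(Y_\pm^*Y_\pm)$, we have $\mathcal DH_\pm=\pm\Pi_\pm^*\Pi_\pm$. Since $\Pi_ja$ is a real multiple of $\Pi_j$, we have $\mathcal D(\Pi_j^*\Pi_j)=0$.

Multiply $K$ and $G$ by positive constants so that $K\le I\le G$. Extend them to be homogeneous of degree $0$ for $|\xi|\ge1$, and cut them off smoothly so that they vanish for $|\xi|\le1/2$. Put $\eta=\rho|\xi|$. For some $\gamma,\Gamma>0$ and all $|\xi|\ge1$,
$$
0\le K\le I\le G,\qquad \rho\,\mathcal DK\ge2\gamma\eta K,\qquad \rho\,\mathcal DG\le\Gamma\eta K.\tag{3}
$$
Also $K(0,x_*,\xi^0)\ne0$ if $B_0$ is small, by (E1) and because $a$ is real.

Now take $R=m/\gamma$ and define
$$
q=\theta K-\varepsilon G,\qquad \theta=\Theta(\rho|\xi|),\qquad\Theta(y)=\Big(\frac y{R+y}\Big)^m .
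$$
Property (a) holds because all the functions $(y\partial_y)^k\Theta$ and $(y\partial_y)^k\Theta'$ are bounded on $y>0$.

For (b), compute
$$
\rho\,\partial_t\theta-m\theta=-\frac{m\eta\theta}{R+\eta}\ge-\gamma\eta\theta.\tag{4}
$$
The terms of $p$ containing $\partial_tK$ or $\partial_tG$ are $O(\rho)$. So (3) and (4) give
$$
p\ge(\gamma\theta-\varepsilon\Gamma)\,\eta K+(\varepsilon m-C\rho)I .
$$
Where $\Gamma\eta\le1$, the first term is at least $-\varepsilon I$. Where $\Gamma\eta\ge1$, the function $\theta$ has a positive lower bound, so the first term is nonnegative if $\varepsilon$ is small. As $m\ge3$, property (b) follows once $C\delta\le\varepsilon$.

For (c), the matrix $K(0,x_*,\xi^0)$ has a positive diagonal entry. Let $\mathbf e$ be the corresponding basis vector. At $t=0$ and $|\xi|=r^{-2}$ we have $\theta\ge\Theta(1)$, so (c) holds if $\varepsilon$ is small. ∎

### Step 2. The nonlinearity is of lower order

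**Lemma 2.** *Let $B\subset B_0$ be a ball and $\chi\in C_c^\infty(B;[0,1])$. Let $u$ be a solution on $[0,T]\times\overline B$, with any datum, $T\le1$ and $\mathcal N(u)\le n$. Put $z=\chi^{2m+1}(u-U)$. At each time $t\le T$ and for every $\rho>t$,*
$$
\|z\|\le C,\qquad \|Lz\|\le C\big(\rho^{-1/2}\|z\|+\rho^m\big),
$$
*where $C$ depends only on $F,U,\chi,m,n$.*

*Proof.* The function $w=u-U$ and its first two $x$-derivatives are bounded on $\operatorname{supp}\chi$. Taylor's formula and (2) give $|Lw|\le C(|w|+|\partial_xw|^2+t^m)$ there. Hence
$$
\|Lz\|\le C\Big(\|\chi^{2m}w\|+\big\|\chi^{2m+1}|\partial_xw|^2\big\|+t^m\Big).
$$
Let $f$ be a component of $w$, and let a prime denote one of the derivatives $\partial_{x_j}$. Since $f'$ and $f''$ are bounded,
$$
J:=\int\chi^{4m+2}f'^4=-\int f\,\big(\chi^{4m+2}f'^3\big)'\le C\int\chi^{4m+1}|f|\,f'^2\le C\|\chi^{2m}f\|\,J^{1/2}.
$$
Therefore $\big\|\chi^{2m+1}|\partial_xw|^2\big\|\le C\|\chi^{2m}w\|$. To finish, use $\chi^{2m}\le\rho^{-1/2}\chi^{2m+1}+\rho^m$, which follows by separating the cases $\chi\ge\rho^{1/2}$ and $\chi<\rho^{1/2}$. ∎

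### Step 3. The energy inequality

**Proposition 3.** *For every ball $B\subset B_0$ and every integer $n\ge1$ there is $\varphi\in C_c^\infty(B;\mathbb R^N)$, with $\|\varphi\|_{C^n}\le2^{-n}$, such that the datum $g+\varphi$ has no solution on $[0,1/n]\times\overline B$ with $\mathcal N(u)\le n$.*

*Proof.* Apply Lemma 1 at the center $x_*$ of $B$, with $m=4n+5$. All constants below are independent of $r$ and $t$.

*Positivity.* By (a) and (b), the symbol $b=(p-\varepsilon I)/(1+\rho\langle\xi\rangle)$ is bounded in $S^0$ and nonnegative for $|\xi|\ge1$. Write $p=\varepsilon I+b+\rho\langle\xi\rangle b$, and apply (P2) to $b$ and to $\langle\xi\rangle b$. For $z\in H^1$ this gives
$$
p[z]\ge(\varepsilon-C\rho)\|z\|^2-C\|z\|_{H^{-1/2}}^2 .
$$
If $z$ is supported in $B$, then $|\hat z|^2\le|B|\,\|z\|^2$. Splitting frequencies at $|\xi|=\Lambda$ gives $\|z\|^2_{H^{-1/2}}\le(C\Lambda^d|B|+\Lambda^{-1})\|z\|^2$.

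It suffices to prove the proposition for a smaller concentric ball. So we take $\Lambda$ large and then shrink $B$, to obtain
$$
p[z]\ge(\varepsilon/2-C\rho)\|z\|^2\qquad\text{when }\operatorname{supp}z\subset B.\tag{5}
$$
By (a), we may also assume that (c) holds at every $x\in B$, with $\varepsilon/2$ in place of $\varepsilon$.

*The datum.* Fix a nonzero $\chi\in C_c^\infty(B;[0,1])$ and set
$$
\lambda=r^{-2},\qquad\varphi=\lambda^{-n-1}\chi(x)\cos(\lambda x\cdot\xi^0)\,\mathbf e .
$$
Then $\|\varphi\|_{C^n}\to0$ as $r\to0$. Suppose that, for arbitrarily small $r$, the datum $g+\varphi$ has a solution $u$ on $[0,1/n]\times\overline B$ with $\mathcal N(u)\le n$. Take $z$ as in Lemma 2 and define
$$
E(t)=\rho^{-m}\,q[z(t)],\qquad\rho=t+r .
$$

*Upper bound for $E(0)$.* The function $z$ is $C^1$ with compact support, and $\partial_tz=-\operatorname{Op}(ia)z+Lz$. Let $Q$ be the self-adjoint part of $\operatorname{Op}(q)$. By (P1), the operator $-Q\operatorname{Op}(ia)-\operatorname{Op}(ia)^*Q$ differs from $\operatorname{Op}(\mathcal Dq)$ by an operator uniformly bounded on $L^2$. With (5) and Lemma 2, we get
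$$
\begin{aligned}
\rho^{m+1}E'&\ge p[z]-C\rho\,\|z\|\big(\|z\|+\|Lz\|\big)\\
&\ge\big(\varepsilon/2-C_1\rho^{1/2}\big)\|z\|^2-C\rho^{m+1}.
\end{aligned}
$$
Fix $T>0$ with $T\le\min(1/n,\delta/2)$ and $C_1(2T)^{1/2}\le\varepsilon/2$. For $r\le T$ we have $E'\ge-C$ on $[0,T]$, and so
$$
E(0)\le E(T)+CT\le CT^{-m}+CT.\tag{6}
$$

*Lower bound for $E(0)$.* Put $\phi=\chi^{2m+2}$, so that $z(0)=r^{2n+2}\phi\cos(\lambda x\cdot\xi^0)\mathbf e$. For $|\xi|=\lambda$ and all $\zeta$, property (a) gives $|q(0,x,\xi+\zeta)-q(0,x,\xi)|\le C|\zeta|/\lambda$. Thus, uniformly in $x$,
$$
e^{-ix\cdot\xi}\operatorname{Op}(q)(e^{ix\cdot\xi}\phi\,\mathbf e)=\int e^{ix\cdot\zeta}q(0,x,\xi+\zeta)\mathbf e\,\hat\phi(\zeta)\frac{d\zeta}{(2\pi)^d}=\phi\,q(0,x,\xi)\mathbf e+O(\lambda^{-1}).
$$
Write the cosine as a sum of two exponentials. The cross terms in $q[z(0)]$ contain $e^{\pm2i\lambda x\cdot\xi^0}$, so they gain a factor $\lambda^{-1}$ by integration by parts. Since $m=4n+5$,
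$$
E(0)=\frac1r\Big(\frac14\sum_\pm\int\phi^2\;\mathbf e\cdot q(0,x,\pm\lambda\xi^0)\mathbf e\,dx+O(\lambda^{-1})\Big)\ge\frac1r\Big(\frac\varepsilon8\|\phi\|^2-Cr^2\Big).
$$
This contradicts (6) as $r\to0$. ∎

### Step 4. Conclusion

Choose disjoint balls $B_n\subset B_0\setminus\{x^0\}$ that converge to $x^0$. Let $\varphi_n$ be given by Proposition 3 for $B_n$ and $n$. Set
$$
u_{in}=g+\sum_{n\ge n_0}\varphi_n .
$$
The series converges in $C^\infty$, and each term vanishes near $x^0$. So $u_{in}\in C_c^\infty$ has the same Taylor series as $g$ at $x^0$, and $u_{in}\to g$ as $n_0\to\infty$.

Suppose $u$ solves (1) on $[0,T]\times\overline B$, with $B$ centered at $x^0$. For large $n$ we have $B_n\subset B$, $1/n\le T$ and $\mathcal N(u)\le n$. On $B_n$ the datum is $g+\varphi_n$. This contradicts the choice of $\varphi_n$, and Theorem 1 is proved. ∎

## 4. The transition to ellipticity

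The same proof treats weak defects of hyperbolicity. Given $g\in C_c^\infty(\mathbb R^d;\mathbb R^N)$ and $x^0$, define $U$ and $a$ as in Section 3. Put $P(t,x,\xi,\mu)=\det(a(t,x,\xi)-\mu I)$. The following conditions depend only on $F$, $g$ and $x^0$.

- **(T1)** For $x$ near $x^0$ and $\xi\in\mathbb S^{d-1}$, the eigenvalues of $a(0,x,\xi)$ are real and semisimple, with multiplicities locally constant in $(x,\xi)$.
- **(T2)** For some $\xi^0\in\mathbb S^{d-1}$, the matrix $a(0,x^0,\xi^0)$ has a multiple eigenvalue.
- **(T3)** If $\xi\in\mathbb S^{d-1}$ and $\mu$ is a multiple eigenvalue of $a(0,x^0,\xi)$, then $(\partial_t\partial_\mu P)^2<\partial_t^2P\,\partial_\mu^2P$ at $(0,x^0,\xi,\mu)$.

These follow from Assumption 2.2 of [NT2], imposed on the smooth datum $g$ at all frequencies, as in §4.6 there. Theorem 2 of [NT2] excludes $H^s$ solutions for $s>4+3d/2$, and Remark 4.1 there discusses the obstacles to lowering this threshold. (The printed statement cites Assumption 2.1, evidently a misprint. In that form it is contained in Theorem 1.)

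**Theorem 2.** *If $g$ satisfies (T1)–(T3), the conclusion of Theorem 1 holds. In particular, one $C_c^\infty$ datum has no local $H^s$ solution for any $s>2+d/2$.*

*Proof.* The hypotheses (E1) and (E2) were used only in Lemma 1, so it suffices to prove that lemma again.

*The forms $K$ and $G$.* Work near a point $(0,x^0,\xi)$ with $|\xi|=1$. Simple eigenvalues stay real and have smooth projectors. A multiple eigenvalue is exactly double, since (T3) gives $\partial_\mu^2P\ne0$.

Let $\Pi$ be the smooth rank-two spectral projector that continues a double eigenvalue, and let $\nu=\frac12\operatorname{tr}(a\Pi)\in\mathbb R$. By (T1), $(a-\nu)\Pi=tM$, where $M=\Pi M\Pi$ is smooth, real and trace-free. Let $\Delta$ be the determinant of $M$ on the range of $\Pi$. Then
$$
P=\big((\mu-\nu)^2+t^2\Delta\big)P_1,
$$
with $P_1$ real and nonzero at the double root. At that root,
$$
\partial_t^2P\,\partial_\mu^2P-(\partial_t\partial_\mu P)^2=4\Delta P_1^2 .
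$$
So $\Delta>0$ by (T3). Hence $\frac12(\Pi\mp i\Delta^{-1/2}M)$ are smooth eigenprojectors of $a$, with eigenvalues $\nu\pm it\sqrt\Delta$.

Locally we now have $I=\sum_j\Pi_j$, with smooth $\Pi_j$ satisfying $\Pi_ja=\mu_j\Pi_j$. It follows that
$$
\mathcal D(\Pi_j^*\Pi_j)=2\operatorname{Im}\mu_j\;\Pi_j^*\Pi_j.
$$
Let $G=\sum_j\Pi_j^*\Pi_j$, and let $K$ be the same sum restricted to the eigenvalues of the form $\nu+it\sqrt\Delta$. For $t>0$ these sums do not depend on the local labeling. So they define smooth matrices on the whole sphere, for small $B_0$ and small $t\ge0$.

Normalize and extend $K$ and $G$ as before. Then (3) holds with $\eta=\rho t|\xi|$, and $K(0,x_*,\xi^0)\ne0$ by (T2).

*The weight.* Again take $q=\theta K-\varepsilon G$, but now with
$$
\omega=|\xi|^{1/2},\qquad h(y)=1-\tfrac12e^{-y},\qquad\theta=h(t\omega)\,\Theta(\rho\omega).
$$
Choose $R$ in the definition of $\Theta$ so that $m/R\le\inf_{y\ge0}\big(h'(y)/h(y)+\gamma y\big)$. This is possible because the infimum is positive. Then
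$$
\rho\,\partial_t\theta-m\theta=\rho\omega\theta\Big(\frac{h'(t\omega)}{h(t\omega)}-\frac m{R+\rho\omega}\Big)\ge-\gamma\eta\theta,
$$
which is the inequality in (4).

Moreover $\theta\ge\frac12\Theta(\rho\omega)$ and $\rho\omega\ge\eta^{1/2}$. So $\theta$ has a positive lower bound where $\Gamma\eta\ge1$. It also has one at $t=0$, $|\xi|=r^{-2}$, where $\rho\omega=1$. These are all the facts used to prove (b) and (c). Property (a) holds as before, since all $(y\partial_y)^kh$ and $(y\partial_y)^kh'$ are bounded on $y\ge0$. ∎

**Remark.** If $F$ is affine in $v$, the term $|\partial_xw|^2$ is absent from Lemma 2, and second derivatives of $u$ are never used. For quasilinear systems, Theorems 1 and 2 therefore exclude all $C^1$ solutions.
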